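# A short proof of Sixsmith's theorem on spiders' webs of positive area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(z)=\sum_{k=0}^{n-1}a_k\exp(\omega^kz)$, where $\omega=e^{2\pi i/n}$ and all $a_k\ne0$. Sixsmith proved that the fast escaping points in the Julia set of $f$ have positive area if $n\ge2$, and that the Julia, escaping and fast escaping sets are spiders' webs if $n\ge3$. For $n\geq 3$ we obtain both results from one elementary estimate for logarithmic derivatives. The estimate proves more: outside a union of discs whose radii have finite sum, every point is a fast escaping point of the Julia set. A short direct proof for $n=2$ is included.

## 1. Introduction

Let $f$ be a transcendental entire function, with iterates $f^m$ and derivatives $f^{(j)}$. Write $F$ and $J$ for its Fatou and Julia sets, $I=\{z:f^m(z)\to\infty\}$ for its escaping set, and $M(t)=\max_{|z|=t}|f(z)|$. Throughout, $R>0$ is any number such that $M(t)>t$ for $t\ge R$. Put
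$$A_R=\{z:|f^m(z)|\ge M^m(R)\text{ for all }m\ge1\},\qquad A=\bigcup_{k\ge0}f^{-k}(A_R).$$
The set $A\subset I$ is the *fast escaping set*. A *spider's web* is a connected set containing the boundaries of an increasing sequence of bounded simply connected domains whose union is $\mathbb C$.

**Theorem 1** (Sixsmith [9, Theorems 1.1 and 1.2]). *Let $f(z)=\sum_{k=0}^{n-1}a_k\exp(\omega^kz)$, where $\omega=e^{2\pi i/n}$ and all $a_k\neq0$.*

*(a) If $n\ge2$, then $J\cap A$ has positive area.*

*(b) If $n\ge3$, then each of $A_R$, $A$, $I$, $J\cap A_R$, $J\cap A$, $J\cap I$ and $J$ is a spider's web.*

### Previous proofs

The case $n=2$ of (a) goes back to McMullen [5]. Sixsmith finds regions where one term of $f$ dominates, and then uses McMullen's nested squares and distortion estimates. Bergweiler and Chyzhykov [2] extended (a) to many functions of completely regular growth.

The simplest proof of (a) that I know is Bergweiler's [1]. It avoids distortion estimates and shows that the complement of $J\cap A$ has finite logarithmic area near infinity. It rests on a general criterion, proved using Nevanlinna's first fundamental theorem and a dyadic decomposition. To apply the criterion one needs asymptotic estimates for $f$ and $f'/f$, and a separate theorem excluding multiply connected Fatou components.

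For (b) I know only Sixsmith's proof, which is a second construction. He truncates polygons along lines where two terms of $f$ have equal argument, estimates $f$ on their sides, and checks a criterion of Rippon and Stallard [8, Theorem 8.1]. He excludes multiply connected Fatou components by a theorem of Bergweiler and Karpińska [3], and concludes with [8, Theorems 1.4 and 1.5].

### What is new

For $n\ge3$ we replace both arguments by the proof of a single statement.

**Theorem 2.** *Let $f(z)=\sum_{k=0}^{n-1}a_ke^{b_kz}$, where the $a_k$ are non-zero, the $b_k$ are distinct and non-zero, and $0$ is an interior point of the convex hull of the $b_k$. Then $\mathbb C\setminus(J\cap A_R)$ can be covered by countably many discs whose radii have finite sum.*

These discs have finite total area, which gives (a). They miss most circles centred at $0$, which gives the loops needed for (b). They also miss a straight line, which rules out multiply connected Fatou components.

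The proof needs no regions of dominance, polygons, distortion estimates or Nevanlinna theory. It uses only textbook complex analysis. To deduce (b) we quote the same general facts from [8] as Sixsmith does in his last step. The appendix proves them for our functions, so even this citation can be omitted.

To my knowledge Theorem 2 is new. It covers the more general sums mentioned without proof in [9, Remark 1]. It also shows that $\mathbb C\setminus(J\cap A)$ has finite area, which Wolff [10] proved for exponential polynomials with exponents of degree at least three.

Two ideas are borrowed. Summing the successive preimages of a bad set as a geometric series is Bergweiler's scheme [1]. We apply it to sums of radii instead of logarithmic area, except for $n=2$, where we specialise his argument. Bounding an exponential sum from below through a chain of logarithmic derivatives comes from Nazarov's proof of Turán's lemma [6]. Covering estimates for logarithmic derivatives go back to Macintyre and Fuchs [4].

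## 2. Orbits that stay in a good set

For each function $f$ considered here, fix $B\ge1$ such that $M(t)\le e^{Bt}$ for $t\ge1$. For a closed set $G\subset\mathbb C$ put
$$G_\infty=\{z:f^m(z)\in G\text{ for all }m\ge0\}.$$

**Lemma 3.** *(i) Let $\mu$ be a Borel measure or an outer measure such that $\mu(G\cap f^{-1}(E))\le\frac12\mu(E)$ for all Borel sets $E$. Then $\mu(\mathbb C\setminus G_\infty)\le2\mu(\mathbb C\setminus G)$.*

*(ii) Let $r\ge\max(4B,R)^4$. If $|z|\ge r$ and $|f(z)|\ge\exp\sqrt{|z|}$ for all $z\in G$, then $G_\infty\subset A_R$.*

*Proof.* (i) Let $E_m$ be the set of points whose orbit first leaves $G$ at time $m$. Then $E_0=\mathbb C\setminus G$ and $E_{m+1}=G\cap f^{-1}(E_m)$. Hence $\mu(E_m)\le2^{-m}\mu(E_0)$. Sum over $m$.

(ii) For $z\in G_\infty$ put $t_m=|f^m(z)|^{1/4}$. Then $t_m\ge\max(4B,R)$ and
$$t_{m+1}\ge e^{t_m^2/4}\ge e^{Bt_m}\ge M(t_m).$$
Hence $|f^m(z)|\ge t_m\ge M^m(R)$. ∎

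## 3. The estimate

Let $D(p,\rho)$ be the open disc with centre $p$ and radius $\rho$. For $E\subset\mathbb C$, let $\ell(E)$ be the infimum of the sum of the radii over all countable covers of $E$ by open discs. This is an outer measure.

Let $V$ be the complex linear span of $1,e^{b_0z},\dots,e^{b_{n-1}z}$. It is finite-dimensional and invariant under translation. It contains every $f^{(j)}$, and $f-w$ for every $w\in\mathbb C$.

**Lemma 4.** *Let $\varepsilon>0$. If $r$ is sufficiently large, then for all $g\in V$ and all $\rho>0$,*
$$\ell\bigl(\{z:\ |z|\ge r,\ \ \rho\,|g'(z)|>e^{\varepsilon|z|}|g(z)|\}\bigr)\le\rho/2 .$$

*Proof.* There is $K\ge1$ such that every non-zero $g\in V$ satisfies $g\ne0$ and $|g'/g|\le K$ on some circle $|\zeta|=s$ with $2\le s\le3$. Indeed, we may assume that $g$ lies in the unit sphere of $V$ for some norm. Each such $g$ has a zero-free circle of this kind. The same circle works, with a common bound, for all functions in a neighbourhood of $g$, and the sphere is compact.

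Let $\zeta_1,\dots,\zeta_N$ be the zeros of $g$ inside its circle, listed with multiplicity. The argument principle gives $N\le3K$. If $|z|<1$ and $g(z)\ne0$, the residue theorem gives
$$\left|\frac{g'(z)}{g(z)}-\sum_{j=1}^N\frac1{z-\zeta_j}\right|=\left|\frac1{2\pi i}\int_{|\zeta|=s}\frac{g'(\zeta)}{g(\zeta)}\,\frac{d\zeta}{\zeta-z}\right|\le2K .$$
So for $t\ge4K$ the set $\{z\in D(0,1):|g'(z)|>t|g(z)|\}$ is covered by the $N$ discs $D(\zeta_j,6K/t)$. For $0<t<4K$ it is covered by $D(0,4K/t)$. By translation invariance,
$$\ell\bigl(\{z\in D(p,1):|g'(z)|>t|g(z)|\}\bigr)\le 18K^2/t$$
for all $g\in V$, $p\in\mathbb C$ and $t>0$. (For $g=0$ the set is empty.)

The discs $D(p,1)$ with $p\in\mathbb Z+i\mathbb Z$ and $|p|>r-1$ cover $\{|z|\ge r\}$. In each of them take $t=e^{\varepsilon(|p|-1)}/\rho$. The quantity to be estimated is then at most
$$18K^2\rho\sum_{|p|>r-1}e^{-\varepsilon(|p|-1)} .$$
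The sum is the tail of a convergent series, so this is at most $\rho/2$ for large $r$. ∎

## 4. Proof of Theorem 2

Put $H(z)=\max_k|e^{b_kz}|$. The convex hull of the $b_k$ contains a disc about $0$, so $H(z)\ge e^{\eta|z|}$ for some $\eta>0$. The Vandermonde matrix $(b_k^j)_{0\le j,k<n}$ is invertible and all $a_kb_k\ne0$. Hence there is $c>0$ such that
$$\max_{0\le j<n}|g^{(j)}(z)|\ge cH(z)\qquad\text{for }g\in\{f,f'\},\ z\in\mathbb C. \tag{1}$$

Fix $0<\varepsilon<\min(1,\eta/n)$. Take $r$ large enough for Lemmas 3(ii) and 4, and so large that $cH(z)\ge e^{n\varepsilon|z|}$ and $\varepsilon|z|\ge\sqrt{|z|}$ for $|z|\ge r$. Define
$$G=\{z:\ |z|\ge r,\ \ |f(z)|\ge e^{\varepsilon|z|},\ \ |f'(z)|\ge e^{\varepsilon|z|}\}.$$
By Lemma 3(ii), $G_\infty\subset A_R$. It remains to show that $\ell(\mathbb C\setminus G_\infty)<\infty$ and that $G_\infty\subset J$.

**Step 1: the complement of $G$ is small.** Suppose that $|z|\ge r$ and
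$$|f^{(j+1)}(z)|\le e^{\varepsilon|z|}|f^{(j)}(z)|\qquad\text{for }0\le j<n. \tag{2}$$
For $g\in\{f,f'\}$, (1) and (2) give
$$e^{n\varepsilon|z|}\le\max_{0\le j<n}|g^{(j)}(z)|\le e^{(n-1)\varepsilon|z|}|g(z)|.$$
Thus $z\in G$. By Lemma 4 with $\rho=1$, each inequality in (2) fails on a subset of $\{|z|\ge r\}$ of $\ell$-measure at most $1/2$. Hence $\ell(\mathbb C\setminus G)\le r+n/2$.

**Step 2: taking preimages halves $\ell$.** If $z\in G$ and $f(z)\in D(w,\rho)$, then
$$\rho\,|f'(z)|>e^{\varepsilon|z|}|f(z)-w|.$$
So Lemma 4 with $g=f-w$ gives $\ell(G\cap f^{-1}(D(w,\rho)))\le\rho/2$. Summing over a cover of $E$, we obtain $\ell(G\cap f^{-1}(E))\le\frac12\ell(E)$ for every set $E$. By Lemma 3(i),
$$\ell(\mathbb C\setminus G_\infty)\le2r+n .$$

The maps $z\mapsto|z|$ and $z\mapsto\operatorname{Im}z$ send a disc of radius $\rho$ into an interval of length $2\rho$. Consequently:

> $(*)$ $G_\infty$ contains the circle $|z|=s$ and the line $\operatorname{Im}z=s$ for all $s>0$ outside a set of finite Lebesgue measure.

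**Step 3: $G_\infty\subset J$.** If $z\in G_\infty$, then $z\in I$ and $|(f^m)'(z)|\ge e^{\varepsilon rm}\to\infty$. So it suffices to show that $(f^m)'(z)$ is bounded whenever $z\in F\cap I$.

For such $z$, normality gives $\delta>0$ such that $f^m\to\infty$ uniformly on $D(z,2\delta)$. Let $u_m$ and $v_m$ be the minimum and maximum of $|f^m|$ on $\Delta=\overline{D(z,\delta)}$, and let $m$ be large. Harnack's inequality for the positive harmonic function $\log|f^{m+1}|$ gives
$$\log v_{m+1}\le9\log u_{m+1}\le9\log M(u_m)\le9Bu_m .$$
Since $u_m\to\infty$, statement $(*)$ provides a circle about $0$, contained in $G$, whose radius $s$ satisfies $9Bu_m<\varepsilon s<10Bu_m$. On this circle $\log|f|\ge\varepsilon s>\log v_{m+1}$, so $f^m(\Delta)$ does not meet it. As $f^m(\Delta)$ is connected and $u_m<s$, we have $v_m<s$. Thus
$$v_m/u_m\le10B/\varepsilon\qquad\text{for all large }m. \tag{3}$$

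Suppose that $f^m(\Delta)$ contains a disc $D(p,L)$ with $L\ge1$. On this disc $u_{m+1}\le|f|\le v_{m+1}$. Put $C=c^{-1}\sum_k|a_k|$. By (1) for $g=f'$ and Cauchy's estimates,
$$u_{m+1}\le|f(p)|\le C\max_{1\le j\le n}|f^{(j)}(p)|\le C\,n!\,v_{m+1}/L .$$
By (3), $L$ is bounded independently of $m$. But by Bloch's theorem $f^m(\Delta)$ contains a disc of radius $\beta\delta|(f^m)'(z)|$, where $\beta>0$ is an absolute constant. Hence $(f^m)'(z)$ is bounded. ∎

## 5. Proof of Theorem 1

### The case $n\ge3$

The $n$th roots of unity satisfy the hypothesis of Theorem 2, and what follows holds for every $f$ in that theorem.

Discs with summable radii have finite total area. So $\mathbb C\setminus(J\cap A)$ has finite area, which proves (a).

For (b) we use the following general facts of Rippon and Stallard [8, Theorems 1.4 and 1.5(a)].

> *If $\mathbb C\setminus A_R$ has a bounded component, then $A_R$, $A$ and $I$ are spiders' webs. If in addition $F$ has no multiply connected component, then so are $J\cap A_R$, $J\cap A$, $J\cap I$ and $J$.*

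We have $0\notin A_R$ because $|f(0)|<M(R)$. By $(*)$, $A_R$ contains a circle about $0$. Hence $\mathbb C\setminus A_R$ has a bounded component.

By $(*)$ and Step 3, $J$ contains a horizontal line $\Lambda$. Let $\gamma\subset F$ be a Jordan curve. Each curve $f^m(\gamma)$ lies in $F$, and so lies strictly on one side of $\Lambda$. By the maximum principle for $\pm\operatorname{Im}f^m$, every $f^m$ omits $\Lambda$ inside $\gamma$. By Montel's theorem the inside of $\gamma$ lies in $F$. Thus all components of $F$ are simply connected, which proves (b).

### The case $n=2$

Now $f(z)=a_0e^z+a_1e^{-z}$. This function is bounded on the imaginary axis, so the conclusion of Theorem 2 fails for large $R$. Instead we apply Lemma 3, for large $r$, with
$$d\mu=\frac{dx\,dy}{1+|z|^2},\qquad G=\{z:\ |z|\ge r,\ \ |f(z)|\ge\exp\sqrt{|z|}\}.$$
All large $z$ with $|\operatorname{Re}z|\ge2\sqrt{|z|}$ belong to $G$. So $\mathbb C\setminus G$ meets the circle $|z|=s$ in a set of length $O(\sqrt s)$. Therefore $\mu(\mathbb C\setminus G)<\infty$, whereas $\mu(\mathbb C)=\infty$.

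Since $(f')^2=f^2-4a_0a_1$, for large $r$ we have
$$|f'|^2\ge\tfrac12(1+|f|^2)\quad\text{on }G. \tag{4}$$
The equation $f(z)=w$ is quadratic in $e^z$. It therefore has at most two solutions in each strip $-\pi<\operatorname{Im}z-2\pi k\le\pi$, $k\in\mathbb Z$, and these satisfy $|z|\ge|k|$. For large $r$, a change of variables gives
$$\mu(G\cap f^{-1}(E))=\int_E\ \sum_{z\in G,\ f(z)=w}\frac{1+|w|^2}{|f'(z)|^2(1+|z|^2)}\,d\mu(w)\le\mu(E)\sum_{k\in\mathbb Z}\frac4{\max(r,|k|)^2}\le\frac{\mu(E)}2$$
for all Borel sets $E$. By Lemma 3, $G_\infty\subset A_R$ and $\mu(G_\infty)=\infty$. So $G_\infty$ has infinite area.

Suppose that $z\in G_\infty\cap F$. Then $f^m\to\infty$ uniformly on some disc $D(z,\delta)$. Since $f$ is bounded on the imaginary axis, $f^m$ maps this disc into the left or right half-plane for each large $m$. The Schwarz lemma then gives $|(f^m)'(z)|\le2|f^m(z)|/\delta$. But (4) gives
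$$|(f^m)'(z)|\ge\prod_{j=1}^m\tfrac12|f^j(z)|\ge\tfrac12(r/2)^{m-1}|f^m(z)|,$$
a contradiction for large $m$. Hence $G_\infty\subset J\cap A$, and Theorem 1 is proved. ∎

## Appendix. Connectedness without quoting [8]

For completeness we derive (b) directly, adapting the arguments of Rippon and Stallard. Let $f$ be as in Theorem 2. Let $W$ be the union of one horizontal line in $G_\infty$ and all circles about $0$ in $G_\infty$ that meet this line. Then $W\subset J\cap A_R$ is connected, and it meets every unbounded connected set. All seven sets in (b) contain $W$, so we need only show that they are connected.

Fix $k\ge0$ and put $Y=f^{-k}(A_R)\supset A_R$. This is the intersection of the decreasing closed sets $Y_m=\{z:|f^{m+k}(z)|\ge M^m(R)\}$, $m\geq1$.

1. *A Jordan curve surrounding a point of $Y$ meets $Y$.* It meets each $Y_m$ by the maximum principle, and so it meets $Y$ by compactness.

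2. *The set $Y\cap F$ is open.* Let $z\in Y\cap F$ and take $\Delta$ as in Step 3. Suppose that $w\in\Delta\setminus Y$. Then there are $j\ge1$ and $t\ge R$ with $|f^{j+k}(w)|\le t<T:=M^j(R)$. Hence
$$v_{m+j+k}/u_{m+j+k}\ge q_m:=M^m(T)/M^m(t)>1 .$$
As $f$ is transcendental, Hadamard's three circles theorem shows that $M(x)/x^2$ increases for large $x$. So $q_{m+1}\ge q_m^2$ for large $m$, and $q_m\to\infty$. This contradicts (3).

3. *A Jordan curve $\gamma$ surrounding a point of $J\cap Y$ meets $J\cap Y$.* Otherwise $\gamma\cap Y\subset F$. By items 1 and 2, this set is non-empty, open and closed in $\gamma$, so $\gamma\subset F$. As shown in Section 5, the inside of $\gamma$ then lies in $F$, a contradiction.

A bounded component of a closed plane set is surrounded by a Jordan curve disjoint from that set [7, p. 143]. So by items 1 and 3, all components of $Y$ and of $J\cap Y$ are unbounded. They therefore meet $W$, and both sets are connected. Taking $k=0$, and then the union over $k$, shows that $A_R$, $J\cap A_R$, $A$ and $J\cap A$ are connected.

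By Montel's theorem, every neighbourhood of a point of $J$ contains a point that some iterate maps into $W$. Thus $J\cap A$ is dense in $J$. It follows that $J\cap I$ and $J$ are connected.

Finally, $A\cup(J\cap I)$ is connected, and every other point of $I$ lies in a Fatou component $U\subset I$. If $U$ meets $A$, then it is joined to this connected set. If not, the connected sets $f^m(U)$ miss all the circles in $W$, so $f^m\to\infty$ uniformly on $U$. Then $\overline U$ is a connected subset of $I$ that meets $J\cap I$. Hence $I$ is connected. ∎
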